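# The Size of a Pullback: Classifying the Rational Indices of Context-Free Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A context-free grammar can be pulled back along a finite automaton. The rational index of its language measures how long the shortest word of the pullback can be, as a function of the number of states. This invariant was introduced in 1981 to compare languages with the generators supplied by the Chomsky–Schützenberger theorem, and several families of possible growth rates are known. We determine all the possible rates, up to polynomial factors and polynomial changes of argument. They are exactly the functions $2^h$, where $h$ is nondecreasing and polynomially bounded and the relation $k\le h(n)$, written in unary, is in NP. Moreover, every such rate is attained by a *deterministic* context-free language that is not a generator. The proof attaches a deterministic language to any infinite species whose nodes can be recognized by a finite automaton. Its rational index compares the size of a tree with the number of distinct colors in the tree. We also realize exact rates, including the transcendental power $n^\pi$, and show that it is undecidable whether a deterministic language is a generator.

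## 1 Introduction

In the account of Melliès and Zeilberger [10, 11], a context-free grammar is a functor out of the free operad on a finite species, and intersection with a regular language is a pullback. Their proof of the Chomsky–Schützenberger theorem shows that languages of tree contours are universal: every context-free language is an image of a pullback of one of them.

A quantitative question goes with this construction. Fix a context-free language $L$, and suppose that an automaton with $n$ states accepts some word of $L$. How long can the shortest such word be? The worst case is the *rational index* $\rho_L(n)$ of Boasson, Courcelle and Nivat [4]. Pullbacks and images cannot increase its growth by more than a polynomial distortion, so it measures how far a language is from being universal. It is quadratic at most for linear languages and exponential for universal ones. In this paper we determine which growth rates occur (Theorem 4.2).

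One restriction is easy to see. The automaton is a polynomial-size certificate that $\rho_L(n)$ is large. We prove that there is no other restriction, even for deterministic languages.

The idea is to spell out the contour of a tree whose colors are configurations of a Turing machine. Two checks are needed. Adjacent nodes must agree on their common color, and each node must be a legal step of the machine. A pushdown automaton can perform either check, but not both. Ours performs the first check. *If that check fails*, it switches to the second, and accepts if it later sees an illegal node. A finite automaton that forces long words has to forget the contents of the stack, so some of its paths fail the first check. It must then avoid illegal nodes, since these would give it a short accepted word. The finite automaton is thus made to enforce the second check itself.

### Related work

The basic estimates are in [4]. Pierre [12] proved that generators have index $\exp\Theta(n^2/\log n)$. Pierre and Farinone constructed languages of index $\Theta(n^\gamma)$ for algebraic $\gamma>1$ [14], and of indices $\exp\Theta(n^{1/p})$ and $n^{\Theta((\log n)^{1/p})}$ [13]. So the existence of intermediate rates is not new. Shemetova, Okhotin and Grigorev [16] treat grammars whose parse trees have bounded dimension. We know of no previous characterization of the possible rates, for either general or deterministic languages.

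Adding "erroneous" words to a language is an old device. It underlies the languages of invalid computations [1, 7] and Boasson's non-generator [3], and it appears in the recent solution of Bucher's problem [9]. Our use of it differs in that one error is forgiven only if a second kind of error follows, which preserves determinism. The form of our theorem is inspired by the description of Dehn functions by nondeterministic time in [15].

## 2 The rational index of a context-free language

### 2.1 Shortest words in a pullback

Automata are finite and nondeterministic, without $\varepsilon$-transitions, and may have several initial and accepting states.

**Definition 2.1.** Let $L$ be a nonempty language. Its **rational index** $\rho_L(n)$ is the least positive integer $\ell$ with the following property: every automaton with at most $n$ states that accepts a word of $L$ accepts one of length at most $\ell$.

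Recall that the pullback of a grammar along an automaton has a nonterminal $(p,R,q)$ for each nonterminal $R$ and each pair of states. It generates the runs on words of the language.

A *rational transduction* is a relation computed by a nondeterministic finite transducer. A context-free language is a **generator** if every context-free language is its image under some rational transduction. The Chomsky–Schützenberger theorem implies that a Dyck language on at least two pairs of brackets is a generator [2].

**Proposition 2.2** ([4]).

1. If $L$ is context-free, then $\rho_L(n)\le 2^{O(n^2)}$.
2. If $L$ is linear, then $\rho_L(n)=O(n^2)$.
3. If $K\neq\emptyset$ is the image of $L$ under a rational transduction, then $\rho_K(n)\le Cn(\rho_L(Cn)+1)$ for some constant $C$.

The short proofs are recalled in the Appendix.

### 2.2 Polynomial equivalence and generators

**Definition 2.3.** Let $F,G$ be nondecreasing functions on the positive integers, with positive integer values. We write $F\preceq G$ if there is a polynomial $p$ with natural coefficients such that
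$$F(n)\le p(n)\,G(p(n))\qquad\text{for all } n.$$
We write $F\simeq G$, and call the functions **polynomially equivalent**, if $F\preceq G$ and $G\preceq F$.

**Example 2.4.** Let $E$ be generated by $S\to \mathsf aS\mathsf bS\mathsf c\mid\mathsf d$. This is the tree contour language of the species with one color, one binary node and one nullary node. Define the *height* of a word as its number of $\mathsf a$'s minus its number of $\mathsf c$'s. If all prefixes of $w\in E$ have height at most $k$, then its tree has depth at most $k$, and so
$$|w|<2^{k+2}. \tag{1}$$

Let $M_k$ have states $p_0,\dots,p_k,q_0,\dots,q_k$, with $p_0$ initial and $q_0$ accepting, and transitions
$$p_{i-1}\xrightarrow{\mathsf a}p_i,\qquad q_i\xrightarrow{\mathsf b}p_i,\qquad q_i\xrightarrow{\mathsf c}q_{i-1}\quad(1\le i\le k),\qquad p_k\xrightarrow{\mathsf d}q_k .$$
The index of the current state is the current height. The only word of $E$ accepted by $M_k$ is the contour of the complete tree of depth $k$. Hence $\rho_E(2k+2)\ge2^k$. By Proposition 2.2, *every generator has rational index polynomially equivalent to $2^n$.*

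### 2.3 Balanced words and Dyck words

Suppose that each letter has a height in $\{-1,0,1\}$, extended additively to words. A word is **balanced** if it has height zero and no prefix of negative height.

Our main example is the alphabet $\Sigma=\Delta\cup\bar\Delta\cup\{\bullet\}$. It consists of opening brackets of height $1$, matching closing brackets of height $-1$, and a separator $\bullet$ of height $0$. For $z=a_1\cdots a_m\in\Delta^*$ we put $\bar z=\bar a_m\cdots\bar a_1$.

Let $D$ be the Dyck language generated by $S\to\varepsilon\mid\bullet S\mid aS\bar aS$, for $a\in\Delta$, and let $H$ be its set of prefixes. Every $u\in H$ factors uniquely as
$$u=u_0a_1u_1\cdots a_ju_j\qquad(u_i\in D,\ a_i\in\Delta). \tag{2}$$
We call $a_1\cdots a_j$ the **stack** of $u$. Two facts follow from the usual pushdown recognition of $D$.

* **(D1)** A balanced factor of a word of $H$ belongs to $D$.
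* **(D2)** A word is outside $H$ if and only if it has a prefix $u\bar a$ with $u$ balanced, or a factor $au\bar b$ with $u$ balanced and $a\ne b$.

**Lemma 2.5.** Let $M$ be an automaton with $n$ states.

1. If there is a path from $p$ to $q$ with balanced label, then there is one of length less than $n^3$.
2. Every prefix of a shortest word of $D\cap L(M)$ has height less than $n^2$.

### 2.4 A restriction on all rational indices

**Definition 2.6.** A function $h$ from positive integers to natural numbers is **certifiable** if it is nondecreasing, is bounded by a polynomial, and
$$\{\,1^n01^k\mid k\le h(n)\,\}\in\mathrm{NP}.$$

**Proposition 2.7.** For every nonempty context-free language $L$, the function $h=\lfloor\log_2\rho_L\rfloor$ is certifiable.

*Proof.* The function is nondecreasing, and it is $O(n^2)$ by Proposition 2.2. For $k\ge1$, we have $k\le h(n)$ exactly when some automaton with at most $n$ states meets $L$, and does so only in words of length at least $2^k$.

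Guess this automaton and form the pullback of a fixed grammar for $L$. The shortest lengths generated by its nonterminals have $O(n^2)$ bits. They can be computed in polynomial time by Knuth's extension of Dijkstra's algorithm [8]. ∎

## 3 Deterministic languages from infinite species

### 3.1 Warmup: a non-generator of exponential index

We begin with a simple instance of forgiveness, which we will need for the largest growth rate. Let $N\subseteq\{\mathsf a,\mathsf b,\mathsf c,\mathsf d\}^*$ consist of the words with a prefix of negative height.

**Proposition 3.1.** The language $L_0=E\cup N$ is deterministic, satisfies $\rho_{L_0}\simeq2^n$, and is not a generator.

*Proof.* The usual deterministic parser for $E$ keeps one stack symbol for each unmatched $\mathsf a$. If parsing fails, let it record the failure and continue to push on $\mathsf a$ and pop on $\mathsf c$. If it ever reads $\mathsf c$ on an empty stack, it accepts every continuation. This recognizes $L_0$. Since $M_k$ accepts no word of $N$, Example 2.4 gives the index.

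Suppose that $E=\tau(L_0)$ for a transducer $\tau$ with $s$ states, each of whose transitions reads at most one letter. Consider an accepting path whose input is in $E$ and reaches height $s$. After that point, look at the first times the height equals $s,s-1,\dots,0$. Two of these times carry the same state, so the path contains a cycle whose input has negative height.

Write the output as $\alpha\beta\gamma$, where $\beta$ is produced by the cycle. For all large $j$, taking the cycle $j$ times gives an input in $N$, so $\alpha\beta^j\gamma\in E$. Thus $\beta$ has height zero, and the prefixes of these words have bounded height. By (1) their lengths are bounded, so $\beta=\varepsilon$. The original output therefore belongs to $\tau(N)$.

Only finitely many words of $E$ stay below height $s$. It follows that $E$ is the image under $\tau$ of the union of $N$ with a finite set. Every word of $N$ consists of a balanced word, the letter $\mathsf c$, and an arbitrary suffix. Hence $\rho_N(n)=O(n^3)$ by Lemma 2.5. Proposition 2.2 now makes $\rho_E$ polynomially bounded, contradicting Example 2.4. ∎

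### 3.2 Automatic species and their contours

A *species* consists of colors and nodes. A node has a list of input colors and one output color. A *closed tree* is a finite tree of nodes in which each input is supplied by a child with that output color. Its *root color* is the output color of its root.

A relation between words is *automatic* if a finite automaton recognizes it by reading the two words in parallel, with the shorter word padded. Automatic relations are closed under complement and can be recognized deterministically.

**Definition 3.2.** Let $\Gamma$ be a finite alphabet and $\sharp\notin\Gamma$. An **automatic species** $\mathcal S$ has set of colors $\Gamma^*$. Its nodes have the form $y_1,\dots,y_m\to x$ with $m\le2$, and are determined by their colors. We require the relation
$$\{\,(\sharp x,\ \sharp y_m\cdots\sharp y_1)\mid y_1,\dots,y_m\to x\text{ is a node}\,\}$$
to be automatic. The species is **deterministic** if each color is the output of at most one node.

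In a deterministic species, a closed tree is determined by its root color. In particular, no color repeats along a branch.

**Definition 3.3.** The **growth** $g_{\mathcal S}(n)$ of a deterministic automatic species is the largest number of nodes in a closed tree having at most $n$ distinct colors, all of length at most $n$. We set it to $1$ if there is no such tree.

Take $\Delta=\Gamma\cup\{\sharp\}$ in §2.3. A **valley** is a word in $V=\bar\Delta^*\Delta^*\bullet$. The **block** of a node $y_1,\dots,y_m\to x$ is the valley
$$\overline{\sharp x}\;\sharp y_m\cdots\sharp y_1\,\bullet .$$
It pops the output color and pushes the input colors. A valley that is not a block is **faulty**. For a closed tree $t$, let $\langle t\rangle$ be the concatenation of its blocks in preorder.

**Lemma 3.4.** Let $u\in H$ have stack $\sigma$, and let $w$ be a product of blocks. Then $uw\in D$ if and only if
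$$\sigma=\sharp x_r\cdots\sharp x_1\quad\text{and}\quad w=\langle t_1\rangle\cdots\langle t_r\rangle$$
for closed trees $t_i$ with root colors $x_i$.

### 3.3 The language of an automatic species

Let $B$ be the set of words that contain $\bullet$ immediately followed by a faulty valley. Note that $\Sigma^*B=B$.

**Definition 3.5.** The **language** of an automatic species $\mathcal S$ is
$$L(\mathcal S)=V^*\cap\big(D\ \cup\ (\Sigma^*\setminus H)\,B\big).$$

**Proposition 3.6.** The faulty valleys form a linear language, and $L(\mathcal S)$ is a deterministic context-free language.

*Proof.* To test a valley $\bar z_1z_2\bullet$, push the letters of $\bar z_1$. They are then popped in the order of $z_1$, in parallel with the reading of $z_2$. We can therefore run a deterministic automaton for the relation of Definition 3.2, finishing any remaining pops after the separator. This is a deterministic test with one turn. One-turn pushdown automata recognize linear languages, which gives the first assertion.

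To recognize $L(\mathcal S)$, check membership in $V^*$ in the finite control, and run the usual recognizer for $D$. Suppose that the recognizer fails. Then the input is $ev$, where $e$ is its shortest prefix outside $H$. Since $\Sigma^*B=B$, it remains to decide whether $v\in B$. Push a new bottom marker, skip to the next separator, and test the subsequent valleys one at a time. ∎

### 3.4 Computing its rational index

**Proposition 3.7.** For every deterministic automatic species, $\rho_{L(\mathcal S)}\simeq g_{\mathcal S}$.

*Proof.* Write $L=L(\mathcal S)$.

*Lower bound.* Let $t$ be a closed tree with root color $x$ and at most $n$ colors, all of length at most $n$. It has at most $n$ distinct blocks, each of length $O(n)$. An automaton with $O(n^2)$ states accepts exactly the words consisting of $\sharp x\bullet$ followed by any sequence of these blocks.

None of these words lies in $B$. By Lemma 3.4 and determinism, the only one in $L$ is $\sharp x\bullet\langle t\rangle$. Hence $g_{\mathcal S}(n)\le\rho_L(O(n^2))$.

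*Upper bound.* Let $M$ be an automaton that meets $L$. At the cost of a constant factor in its size, assume that $L(M)\subseteq V^*$. Let $n$ be its number of states.

Call a state **exposed** if some path from it to an accepting state has its label in $B$. Every state from which an exposed state can be reached is exposed. From an exposed state there is such a path of length $O(n^2)$. Indeed, Propositions 2.2 and 3.6 let us shorten the faulty valley, and the portions before and after it can be made loop-free.

**Case 1: some path from an initial state to an exposed state has its label outside $H$.**

Decompose this label as in (D2). Replace its balanced part by a balanced path of length less than $n^3$, and make its unconstrained parts loop-free. The label remains outside $H$. Appending a short path labelled in $B$ gives a word of $L\cap L(M)$ of length $O(n^3)$.

**Case 2: every path from an initial state to an exposed state has its label in $H$.**

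Then $M$ accepts no word of $(\Sigma^*\setminus H)B$, so $L\cap L(M)=D\cap L(M)$. Fix a shortest word $w$ in this set, and an accepting path for it. By Lemma 2.5 its heights are less than $n^2$. Each of its valleys therefore has length at most $2n^2$.

Let $u$ be the longest prefix of $w$ that ends in an exposed state, taking $u=\varepsilon$ if there is none. We first claim that
$$|u|=O(n^5). \tag{3}$$
Suppose $u\ne\varepsilon$, and factor it as in (2), so that $j<n^2$. Replace one factor $u_i$ by a balanced word $u_i'$ of length less than $n^3$ between the same states. The modified prefix still leads to an exposed state, so it belongs to $H$. By (D1), we have $u_i'\in D$. The whole modified word thus belongs to $D\cap L(M)$. Minimality gives $|u_i|<n^3$, which proves (3).

If $|w|\le|u|+1$, we are done. Otherwise write $w=uvw'$, where $v$ is the shortest factor following $u$ that has length at least two and ends in $\bullet$. Then $|v|\le2n^2+1$. The last letter of $v$ is read from a state $q$ that is not exposed, so every valley of $w'$ is a block. By Lemma 3.4,
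$$w'=\langle t_1\rangle\cdots\langle t_r\rangle,\qquad r<n^2.$$
Every color in these trees appears on the stack at some time, and so has length less than $n^2$.

It remains to count the colors. The *turning state* of an occurrence of a block $\bar z_1z_2\bullet$ in $w'$ is the state reached after $\bar z_1$. Suppose that $\bar z_1z_2\bullet$ and $\bar z_1'z_2'\bullet$ have the same turning state. Follow the path from $q$ to the turning point of the former, and continue from the turning point of the latter. This reaches an accepting state, and its label contains $\bullet\,\bar z_1z_2'\bullet$.

Since $q$ is not exposed, $\bar z_1z_2'\bullet$ is a block. Determinism gives $z_2=z_2'$. There are thus at most $n$ different lists of input colors, and each $t_i$ has at most $2n+1$ colors. We conclude that
$$|w|\le O(n^5)+2n^4\,g_{\mathcal S}(3n^2).$$
Together with Case 1, this proves $\rho_L\preceq g_{\mathcal S}$. ∎

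## 4 The Classification Theorem

### 4.1 From a verifier to a species

The language $L(\mathcal S)$ does not prescribe a root color. An automaton is free to start from a configuration that no legitimate computation would reach. We deal with this by checking the certificate again below every binary node.

**Proposition 4.1.** For every certifiable $h$, there is a deterministic automatic species $\mathcal S$ with $g_{\mathcal S}\simeq2^h$.

*Proof.* Choose a polynomial-time predicate $P$ such that $k\le h(n)$ if and only if $P(1^n,1^k,c)$ holds for some binary word $c$. We may assume that it accepts only words $c$ of length polynomial in $n+k$. A *ticket of level $j$* is a word
$$u=1^n\diamond1^k\diamond1^j\diamond c,\qquad n\ge1,\quad j\le k,\quad P(1^n,1^k,c).$$
If $j>0$, let $u^-$ be the same ticket with its level decreased by one.

Take a deterministic polynomial-time machine, with a single one-way infinite tape, that behaves as follows.

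* If its input is not a ticket, it halts in a rejecting state.
* On a ticket of level zero, it halts in state $\mathsf{leaf}$.
* On any other ticket $u$, it halts in state $\mathsf{fork}$, with tape contents $u^-|u^-$ and its head at the left end.

Write configurations as words in the usual way, with the state before the scanned cell. The initial configuration on input $u$ is $\mathsf{start}\,u$. The species has three kinds of nodes:

* a unary node $y\to x$ whenever $y$ is the successor of the configuration $x$;
* a nullary node with output $x$ whenever $x$ is in state $\mathsf{leaf}$;
* a binary node with inputs $\mathsf{start}\,u'$ and $\mathsf{start}\,u$, in that order, whenever its output is $\mathsf{fork}\,u|u'$ followed by any number of blanks. Here $u,u'$ are arbitrary words over the input alphabet.

This species is deterministic. It is automatic because successor relations are automatic, and the binary rule only requires a shift by one position.

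By induction on the level, there is a closed tree with root color $\mathsf{start}\,u$ exactly when $u$ is a ticket. For a ticket of level $j$, this tree has $2^j$ leaves. Its colors are the configurations of $j+1$ runs of the machine, so their number and their lengths are polynomial in $|u|$. For each $n$ there is a ticket with $j=k=h(n)$ and length polynomial in $n$. Thus $2^h\preceq g_{\mathcal S}$.

Conversely, consider a closed tree with at most $m$ colors, all of length at most $m$. If it has a binary node, the two subtrees below its topmost binary node have initial configurations as their root colors. These carry tickets with $n\le m$, and so with
$$j\le k\le h(n)\le h(m).$$
In all cases the tree has at most $2^{h(m)+1}$ leaves. Each branch has at most $m$ nodes, since its colors are distinct. Hence $g_{\mathcal S}(m)\le m\,2^{h(m)+1}$. ∎

### 4.2 Classification theorem

**Theorem 4.2.** For a nondecreasing function $F$ from positive integers to positive integers, the following are equivalent.

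1. $F\simeq\rho_L$ for some nonempty context-free language $L$.
2. $F\simeq\rho_L$ for some nonempty deterministic context-free language $L$ that is not a generator.
3. $F\simeq2^h$ for some certifiable function $h$.

*Proof.* Clearly (2) implies (1), and Proposition 2.7 shows that (1) implies (3).

Assume (3). Propositions 4.1, 3.6 and 3.7 give a deterministic language $L(\mathcal S)$ of index polynomially equivalent to $F$. It is nonempty, since it contains $\varepsilon$. If it is not a generator, we are done. If it is, then $F\simeq2^n$ by Example 2.4, and we take instead the language $L_0$ of Proposition 3.1. ∎

In particular, there is no computable gap above the polynomials, even for languages with an LR grammar.

**Corollary 4.3.** Let $f$ be computable, nondecreasing and unbounded. Some deterministic context-free language has a rational index that is bounded by no polynomial, yet is at most $n^{f(n)}$ for all large $n$.

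*Proof.* Given $m$, compute $f(1),f(2),\dots$ for $m$ steps. Let $i$ be the largest index at most $\log_2m$ whose value has been obtained. Put $e(m)=\lfloor\sqrt{f(i)}\rfloor$, or $0$ if there is no such index. Then $e$ is nondecreasing, unbounded, and computable in time polynomial in $m$. We cap it at $m$, so that $h(m)=e(m)\lfloor\log_2m\rfloor$ is certifiable.

The function $2^h$ is not polynomially bounded. For any fixed polynomial $p$ and large $n$, we have $e(p(n))\le e(2^n)\le\sqrt{f(n)}$. Therefore $p(n)2^{h(p(n))}\le n^{O(\sqrt{f(n)})}$, and Theorem 4.2 applies. ∎

### 4.3 Exact rates

Polynomial equivalence identifies all polynomials. If we give up determinism, a simpler construction prescribes the index more precisely.

**Proposition 4.4.** Let $\kappa$ be nondecreasing, and suppose that a deterministic multitape machine transforms $1^m$ into $1^{\kappa(m)}$ in time $O(m)$. There are a context-free language $K$ and a constant $C$ such that, for all $m\ge1$,
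$$\rho_K(Cm^2)\ge2^{\kappa(m)}\qquad\text{and}\qquad\rho_K(m^2)\le Cm^6+2^{\kappa(m)+2}.$$

**Corollary 4.5.** Let $\lambda\ge3$ be a real number that can be approximated within $2^{-j}$ in time polynomial in $j$. Some context-free language has rational index $\Theta(n^\lambda)$. In particular, the exponent can be transcendental.

*Proof.* Count the input in binary to obtain $\ell=\lfloor\log_2m\rfloor$. From $\ell$, compute a natural number $\kappa(m)$ within $1$ of $2\lambda\ell$. This takes linear time in total, and $\kappa$ is nondecreasing because $2\lambda\ge6$. Now $2^{\kappa(m)}=\Theta(m^{2\lambda})$, so Proposition 4.4 gives the result. ∎

### 4.4 Recognizing generators

Regularity is decidable for deterministic languages [17]. Switching between two checks shows that universality in the sense of Chomsky and Schützenberger is not. The following is a deterministic counterpart of Greibach's undecidability theorem [6].

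**Proposition 4.6.** Let $\mathcal C$ be a proper subclass of the context-free languages, closed under rational transductions. Suppose that it contains all finite unions of products of a one-counter language by a linear language. It is undecidable whether a given deterministic pushdown automaton accepts a language in $\mathcal C$.

One-counter languages have polynomially bounded index [4], and this property is preserved by finite unions and products. The proposition therefore applies both to the languages of polynomially bounded index and to the non-generators.

**Remark 4.7.** Theorem 4.2 is a classification up to polynomial equivalence only. It does not distinguish $2^n$ from the exact rate $\exp\Theta(n^2/\log n)$ of generators. We do not determine whether a non-generator can attain that rate, or whether the exact rates of Proposition 4.4 can be attained deterministically.

## A Supplementary proofs

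### Proof of Prop. 2.2

The pullback of a fixed grammar has $O(n^2)$ nonterminals. Among the derivations of shortest words, take one with the fewest nodes. No nonterminal repeats along a branch, so its depth is $O(n^2)$. This proves (1), and also (2), since a linear derivation has a single branch.

For (3), normalize the transducer so that each transition reads at most one letter and writes at most one letter. Compose it with an automaton of $n$ states that meets $K$. The result has at most $Cn$ states. Viewed as an automaton on its input, it meets $L$.

Eliminating $\varepsilon$-transitions adds no states, so it accepts an input in $L$ of length at most $\rho_L(Cn)$. Choose a path for this input in which each stretch that reads nothing is loop-free. This path writes at most $Cn(\rho_L(Cn)+1)$ letters. ∎

### Proof of Lemma 2.5

Take a shortest path of the relevant kind, and a point at which it attains its maximum height $m$. For $0\le i\le m$, consider the last time up to that point, and the first time from that point on, at which the height is $i$. Call the corresponding states $p_i$ and $q_i$.

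The factor between these two times is balanced. In case (2), it belongs to $D$ by (D1). If $(p_i,q_i)=(p_j,q_j)$ for some $i<j$, we can replace the outer factor by the inner one. This gives a shorter path of the same kind. Hence $m<n^2$, proving (2).

In case (1), no pair of a state and a height can repeat, since the intervening loop could be deleted. There are at most $n^3$ such pairs. ∎

### Proof of Lemma 3.4

Induction on $t$ shows that $\langle t\rangle$ removes the marked root color of $t$ from the top of the stack, leaving the rest unchanged. This proves one direction.

For the other, use induction on the number of blocks. If there are none, the stack must be empty. Otherwise, let the first block come from $y_1,\dots,y_m\to x$. The stack must be $\sigma'\sharp x$, and it becomes $\sigma'\sharp y_m\cdots\sharp y_1$.

By induction, the remaining blocks spell closed trees for the colors on this stack. Since $\sharp\notin\Gamma$, the first $m$ root colors are $y_1,\dots,y_m$. Grafting these $m$ trees onto the first node gives the required decomposition. ∎

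### Proof of Prop. 4.4

We may assume that the machine retains its input, runs for at least $m$ steps on $1^m$, and visits a distinguished state $*$ exactly $\kappa(m)$ times. Write each configuration as its state followed by the convolution of its tapes. For $m\ge1$, let $\gamma_m$ list the configurations of the run on $1^m$, with separators and with alternate configurations reversed. Use an alphabet $\Theta$ disjoint from that of $E$. Then
$$m^2\le|\gamma_m|=O(m^2),$$
and $\gamma_m$ contains $\kappa(m)$ occurrences of $*$.

Call the words $\gamma_m$ *valid*. The invalid words form a linear language [1]: one checks for a regular formatting error, or guesses two adjacent configurations that violate the successor relation.

Let $K$ consist of the words $\gamma t$, with $\gamma\in\Theta^*$ and $t\in\{\mathsf a,\mathsf b,\mathsf c,\mathsf d\}^*$, that satisfy at least one of the following conditions:

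* **(a)** $\gamma$ is invalid;
* **(b)** some prefix of $t$ has height greater than the number of occurrences of $*$ in $\gamma$;
* **(c)** $t\in E$.

Condition (b) says that $\gamma t$ has a prefix of negative weight, where $*$ and $\mathsf c$ weigh $1$, the letter $\mathsf a$ weighs $-1$, and all other letters weigh $0$. Each condition therefore defines a context-free language.

For the lower bound, concatenate an automaton for the single word $\gamma_m$ with $M_{\kappa(m)}$. The result has $O(m^2)$ states and accepts no word satisfying (a) or (b). Its only word in $K$ has length at least $2^{\kappa(m)}$.

For the upper bound, let $M$ have at most $n=m^2$ states and meet $K$. If it accepts a word satisfying (a) or (b), it accepts one of length $O(n^3)$, by Proposition 2.2 and Lemma 2.5.

Otherwise, let $\gamma t\in K\cap L(M)$. If $|\gamma|\ge n$, pumping a cycle in $\gamma$ gives valid words whose lengths form an infinite arithmetic progression. This is impossible, because at most $\sqrt\ell$ valid words have length at most $\ell$. Thus $|\gamma|<n$, and $\gamma=\gamma_{m'}$ with $m'\le m$. Finally, $t$ belongs to $E$ and never exceeds height $\kappa(m)$. By (1), $|t|<2^{\kappa(m)+2}$. ∎

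### Proof of Prop. 4.6

Let $f,g:I^*\to\{0,1\}^*$ be an instance of Post's correspondence problem, with $I$ disjoint from $\{0,1\}$. Put
$$C_f=\{\,x^{R}f(x)\mid x\in I^+\,\},$$
and define $C_g$ likewise. These languages and their complements are deterministic and linear. It is undecidable whether $C_f\cap C_g$ is empty [5].

Take $|\Delta|=2$ and a new letter $\diamond$, and consider
$$L=D\diamond C_f\ \cup\ (\Sigma^*\setminus H)\diamond\big((I\cup\{0,1\})^*\setminus C_g\big).$$
A deterministic pushdown automaton for $L$ is effectively constructible. It runs the Dyck check up to $\diamond$, and the outcome tells it which test to apply to the suffix.

If $\gamma\in C_f\cap C_g$, then $L\cap(\Sigma^*\diamond\gamma)=D\diamond\gamma$. So $L$ is a generator and lies outside $\mathcal C$.

Suppose instead that the intersection is empty. By (D1), a balanced word outside $D$ is outside $H$. We may therefore replace $D$ by the language of all balanced words in the definition of $L$, without changing $L$. The balanced words form a one-counter language, and so does $\Sigma^*\setminus H$ by (D2). Hence $L\in\mathcal C$. ∎
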